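\documentclass{amsart}
\usepackage{enumitem,amsmath,amsfonts,amssymb}

\newtheorem{lemma}{\bf Lemma}[section]
\newtheorem{defi}[lemma]{\bf Definition}
\newtheorem{thm}[lemma]{\bf Theorem}

\newcommand{\SL}{{\operatorname{SL}}}
\newcommand{\PGL}{{\operatorname{PGL}}}
\newcommand{\PSL}{{\operatorname{PSL}}}
\newcommand{\PSU}{{\operatorname{PSU}}}
\newcommand{\kq}{k_{\mathbb{Q}}}
\newcommand{\cq}{c_{\mathbb{Q}}}
\newcommand{\Fb}{\overline{F}}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Sz}{Sz}
\DeclareMathOperator{\Ree}{Ree}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\CF}{CF}

\title[]{Finite groups with three rational characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\setlength{\parskip}{2mm}

\begin{abstract}
Navarro and Tiep conjectured that a finite group has exactly three rational irreducible characters if and only if it has exactly three rational conjugacy classes. Rossi proved that three rational classes force three rational characters. We prove the converse, which completes the proof of the conjecture. We also show that the Sylow $2$-subgroups of these groups have nilpotency class at most $4$, which answers a question of Lewis.
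\end{abstract}

\maketitle

\section{Introduction}

A finite group has as many real-valued irreducible characters as it has real conjugacy classes, by Brauer's permutation lemma. The corresponding statement over the rational numbers is false, since the Galois group of a cyclotomic field need not be cyclic. This paper is about the case in which the number of rational characters is small.

Throughout, groups are finite, and $O(G)$ is the largest normal subgroup of odd order of $G$.

\begin{defi}[Rational characters and classes]
A character of $G$ is rational if all its values lie in $\mathbb{Q}$. An element $x \in G$, and its conjugacy class, are rational if $x$ is conjugate in $G$ to every generator of $\langle x \rangle$. We write $\kq(G)$ for the number of rational irreducible characters and $\cq(G)$ for the number of rational classes of $G$.
\end{defi}

For instance, both numbers equal $3$ for $S_3$, $\SL_2(3)$ and $A_5$, and for the direct product of any of these with a group of odd order.

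Navarro and Tiep \cite{NT} proved that $\kq(G)=n$ if and only if $\cq(G)=n$ for $n=1,2$, and they conjectured the same for $n=3$ (see \cite{Rossi,Souza}). The equivalence fails for $n=4$, as SmallGroup(32,15) has four rational classes and six rational irreducible characters \cite{Souza}. Rossi \cite{Rossi} proved that $\cq(G)=3$ implies $\kq(G)=3$. The other implication is recorded as open in \cite{Souza}. It is known for groups with cyclic Sylow $2$-subgroups, where the two numbers always agree \cite{NTent}.

Groups with few real irreducible characters have also been studied. Iwasaki \cite{Iwasaki} described those with two. Moret\'o and Navarro \cite{MN} showed that, if there are three, then a Sylow $2$-subgroup $P$ is homocyclic, quaternion of order $8$, or an iterated central extension of a Suzuki $2$-group. Lewis \cite{Lewis} constructed an example in which $P/Z_2(P)$ is a Suzuki $2$-group, and left open whether $P/Z_n(P)$ can be one for some $n \geqslant 3$.

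We settle the conjecture of Navarro and Tiep.

\begin{thm} \label{main}
A finite group has exactly three rational irreducible characters if and only if it has exactly three rational conjugacy classes.
\end{thm}

The ``if'' part is Rossi's theorem. Our proof of the ``only if'' part rests on the following description.

\begin{thm} \label{structure}
Let $G$ be a finite group with $\kq(G) \leqslant 3$. Then one of the following holds.
\begin{enumerate}
\item $G/O(G)$ has a normal Sylow $2$-subgroup $P$, and every real irreducible character of $P$ is rational. Moreover $P$ is homocyclic, or it has exponent $4$ and class at most $3$, or it has class $4$ and order $2^{11}$ or $2^{33}$.
\item $G/O(G)$ has a nonsolvable normal subgroup $L$ of odd index, and $L$ is isomorphic to $\PSL_2(q)$ or $\Sz(q)$ with $q$ even, or to $\PSL_2(q)$ or $\SL_2(q)$ with $q \equiv \pm 3 \pmod 8$.
\end{enumerate}
\end{thm}

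In all cases the Sylow $2$-subgroups have class at most $4$, so Lewis's question has a negative answer. His example has class $4$ and order $2^{11}$, so the bound is sharp.

The strategy resembles that of the classification, by Gao and Garonzi \cite{GG}, of the groups having exactly three involutions, all conjugate. They factor out $O(G)$ and reduce the nonsolvable case to almost-simple groups. They are then left with a group of odd order permuting the involutions of a $2$-group $P$ transitively, which makes $P$ homocyclic or a Suzuki $2$-group. We are in the dual situation. Our hypothesis passes to quotients instead of supplements, and the transitive action appears on $P/\Phi(P)$. So only a quotient of $P$ is identified in this way, and the main work is to control what lies below it. For this we use Higman's method of eigenvectors in the associated Lie ring \cite{Higman} and the Glauberman correspondence. The last count in Section \ref{solvable} extends the one made by Lewis for his example.

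The use of character extension theorems and of Isaacs' $B_p$-characters to produce rational characters follows \cite{NT}. Groups with three rational characters were also studied in Rossi's thesis \cite{RossiThesis}. We claim no priority for the normality of $P$ in item (1) or for the list in item (2), but we prove both.

Section \ref{prelim} collects the tools. Items (1) and (2) of Theorem \ref{structure} are proved in Sections \ref{solvable} and \ref{nonsolvable}, the latter by means of the classification of finite simple groups. In Section \ref{proofmain} we pass from $G/O(G)$ to $G$ and deduce Theorem \ref{main}.

\section{Preliminary results} \label{prelim}

Our reference for character theory is \cite{Isaacs}. We use freely the Clifford correspondence, Gallagher's theorem, Brauer's permutation lemma and the Feit--Thompson theorem. Powers and homomorphic images of rational elements are rational, and $\kq(G/N) \leqslant \kq(G)$ for $N \unlhd G$. In a group of exponent dividing $4$, every real character is rational.

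The following statements are Theorems A and B and results of Section 2 of \cite{NT}.

\begin{thm}[Navarro--Tiep] \label{NTthm}
Let $N \unlhd G$ and $\psi \in \Irr(N)$.
\begin{enumerate}[label=(\roman*)]
\item $\kq(G)=2$ if and only if $\cq(G)=2$.
\item If $|G|$ is even, then $G$ has a nontrivial rational irreducible character of odd degree. In particular $\kq(G) \geqslant 2$.
\item If $|G:N|$ is odd and $\psi$ is real, then exactly one real irreducible character of $G$ lies over $\psi$.
\item If $\psi$ is rational, of odd degree and with trivial determinant, then some rational irreducible character of $G$ lies over $\psi$.
\end{enumerate}
\end{thm}

\begin{lemma} \label{oddindex}
Let $N$ be a normal subgroup of $G$ of odd index. The real irreducible characters of $G$ correspond bijectively, by restriction, to the $G$-orbits of real characters in $\Irr(N)$. The rational ones correspond to the Galois-stable $G$-orbits on $\Irr(N)$. If $N$ is a $2$-group, the Galois-stable orbits are the orbits of rational characters.
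\end{lemma}

\begin{proof}
The orbits have odd length, so an orbit stable under complex conjugation contains a real character, and then consists of real characters. Theorem \ref{NTthm}(iii) gives the first bijection, which commutes with the Galois action. If $N$ is a $2$-group, the Galois group acts on $\Irr(N)$ through a $2$-group, so it has a fixed point in each stable orbit.
\end{proof}

Let $V$ be a normal elementary abelian $2$-subgroup of $G$, let $1 \neq \lambda \in \Irr(V)$ and let $G_\lambda$ be its stabilizer. Distinct rational irreducible characters of $G_\lambda$ over $\lambda$ induce distinct rational irreducible characters of $G$. We say that $\lambda$ \textit{splits} if $V/\ker \lambda$ has a complement in a Sylow $2$-subgroup of $G_\lambda/\ker \lambda$.

\begin{lemma} \label{split}
If $\lambda$ splits, then $\kq(G) \geqslant \kq(G/V)+\kq(G_\lambda/V)$. In particular, if $V \neq \{1\}$ has a complement of even order in $G$, then $\kq(G) \geqslant 4$.
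\end{lemma}

\begin{proof}
By Gasch\"utz's theorem, $G_\lambda/\ker \lambda \cong (V/\ker\lambda) \times (G_\lambda/V)$, which gives the inequality. For the last claim, choose $\lambda \neq 1$ fixed by a Sylow $2$-subgroup of $G$ and apply Theorem \ref{NTthm}(ii).
\end{proof}

Suppose that a cyclic group $A$ acts coprimely on $N$. Then $C_N(A)$ covers the fixed points of $A$ in every $A$-invariant quotient of $N$, and elements of $C_N(A)$ that are conjugate in $N$ are conjugate in $C_N(A)$. The Glauberman correspondence \cite[Chapter 13]{Isaacs} is a bijection from the $A$-invariant irreducible characters of $N$ onto $\Irr(C_N(A))$, sending each character to a constituent of its restriction. It commutes with Galois automorphisms and with the automorphisms of $N$ that commute with $A$.

Let $F$ be the field of order $2^n$ and let $\theta \neq 1$ be an automorphism of $F$ of odd order. The Suzuki $2$-group $A(n,\theta)$ is the set $F \times F$ with the product
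$$(x,z)(x',z')=(x+x',\,z+z'+x\theta(x')).$$
A group with exactly two real classes has a single class of involutions, and in this case Thompson's theorem, used in \cite{GG}, has the following sharper form \cite{Iwasaki}.

\begin{thm}[Iwasaki] \label{Iwa}
If $G$ has exactly two real irreducible characters, then its Sylow $2$-subgroup is normal, and it is homocyclic or isomorphic to some $A(n,\theta)$.
\end{thm}

Finally, we need the following results from \cite{IsaacsPi}.

\begin{thm}[Isaacs] \label{Bp}
Let $p$ be a prime. Every solvable group $J$ has a canonical Galois-stable subset $B_p(J) \subseteq \Irr(J)$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item The restrictions of its members to the set of $p$-elements are distinct and form a basis of the space of class functions on that set.
\item Its members take values in a field generated by a $p$-power root of unity.
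\item If $\chi \in B_p(J)$ and $N \unlhd J$, the irreducible constituents of $\chi_N$ lie in $B_p(N)$.
\end{enumerate}
\end{thm}

\section{Solvable groups} \label{solvable}

Let $G$ be solvable with $\kq(G) \leqslant 3$. We show that item (1) of Theorem \ref{structure} holds.

If $G$ has $2$-length greater than $1$, then a smallest quotient with this property has a minimal normal $2$-subgroup with a complement of even order \cite[VI.6.9]{Huppert}. This contradicts Lemma \ref{split}. So, assuming $O(G)=\{1\}$, we have $G=P \rtimes X$, where $P$ is a $2$-group and $X$ has odd order and acts faithfully on $V:=P/\Phi(P)$. We may assume that $\Phi:=\Phi(P)$ is nontrivial. Write $|V|=2^n$.

By Lemma \ref{oddindex}, $X$ has at most three orbits on the rational irreducible characters of $P$. The number of its orbits on the $2^n-1$ nontrivial characters of $V$ is odd, so it is $1$. Hence $X$ is transitive on $V \setminus \{0\}$, and
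\begin{equation} \label{oneorbit}
\mbox{the nonlinear rational irreducible characters of $P$ are all $X$-conjugate.}
\end{equation}

Set $D:=[\Phi,P]\Phi^2$ and $W:=\Phi/D$. Let $s:V \to W$ be induced by squaring, so that $c(x,y):=s(x+y)+s(x)+s(y)$ is induced by commutation. Since $s(V)$ spans $W \neq 0$, transitivity gives $s(x) \neq 0$ for every $x \neq 0$.

Suppose that $M \unlhd P$ is a subgroup of index $2$ of $D$, and identify $D/M$ with $\mathbb{F}_2$. The group $\Phi/M$ centralizes all squares of $P/M$, so it is abelian. Thus commutation and squaring in $P/M$ induce a bilinear map $B:V \times W \to \mathbb{F}_2$ and a linear map $\ell:W \to \mathbb{F}_2$, which are not both zero. The identity $[y,x^2]=[y,x]^2[y,x,x]$ gives
\begin{equation} \label{basic}
B(y,s(x))=B(x,c(x,y))+\ell(c(x,y)) \qquad (x,y \in V).
\end{equation}

The argument now has five steps.

\subsection{Step 1} If $P/D$ has a nonlinear real irreducible character, then $D=\{1\}$. So $P$ has exponent $4$ and class $2$, and item (1) holds.

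\begin{proof}
For $0 \neq \lambda \in W^*$ consider the nonzero quadratic form $Q_\lambda:=\lambda \circ s$, the radical $R_\lambda$ of $\lambda \circ c$, and the sum $g_\lambda:=\sum_{x \in V}(-1)^{Q_\lambda(x)}$. We also regard $\lambda$ as a character of $W$. The center of $P_\lambda:=(P/D)/\ker \lambda$ is the preimage of $R_\lambda$.

If $Q_\lambda$ does not vanish on $R_\lambda$, then $g_\lambda=0$. Also the generator of $W/\ker\lambda$ is the square of a central element, so no real irreducible character of $P_\lambda$ lies over $\lambda$.

Otherwise $P_\lambda$ is the direct product of an extraspecial group and an elementary abelian group of order $|R_\lambda|$. Then exactly $|R_\lambda|$ irreducible characters lie over $\lambda$, all nonlinear and rational. By \eqref{oneorbit} the stabilizer of $\lambda$ in $X$ permutes them transitively, so $|R_\lambda|$ is odd and $R_\lambda=0$.

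By assumption the second case occurs, so $n=2m$ is even. The corresponding $\lambda$ form one $X$-orbit, of odd length $b$, and satisfy $g_\lambda=\varepsilon 2^m$ for a fixed sign $\varepsilon$. Summing $(-1)^{\lambda(s(x))}$ over all $\lambda \in W^*$ and $x \in V$ gives
$$|W|=2^m(2^m+\varepsilon b).$$
The second factor is odd, so it equals $1$. Thus $|W|=2^m$, $\varepsilon=-1$ and $b=2^m-1$. In particular every $Q_\lambda$ with $\lambda \neq 0$ is nondegenerate, and the values of $c$ span $W$.

For $0 \neq w \in W$ and $f \in V^*$ we have
$$\sum_{x \in s^{-1}(w)}(-1)^{f(x)}=2^{-m}\sum_{\lambda \in W^*}(-1)^{\lambda(w)}\sum_{x \in V}(-1)^{\lambda(s(x))+f(x)}.$$
For $f=0$ this equals $2^m+1$. For $f \neq 0$ the inner sum is $0$ if $\lambda=0$ and $\pm 2^m$ otherwise, so the total is at most $2^m-1$. Hence $s^{-1}(w)$ lies in no hyperplane, that is, it spans $V$.

If $D \neq \{1\}$, choose $M$ as above. Taking $y=x$ in \eqref{basic} gives $B(x,s(x))=0$, so $B=0$ by the previous paragraph. Then \eqref{basic} gives $\ell=0$, a contradiction.
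\end{proof}

From now on all real irreducible characters of $P/D$ are linear. By Lemma \ref{oddindex} and Theorem \ref{Iwa}, $P/D$ is homocyclic or isomorphic to $A(n,\theta)$.

\subsection{Step 2} If $P/D$ is homocyclic, then so is $P$, and item (1) holds.

\begin{proof}
Let $N \leqslant D$ be a normal subgroup of $G$, minimal such that all real irreducible characters of $P/N$ are linear. If $P/N$ were isomorphic to $A(n,\theta)$, we would have $N=D$, which is absurd. So $P/N$ is homocyclic by Theorem \ref{Iwa}.

Suppose $N \neq \{1\}$ and let $N_1:=[N,P]N^2<N$. In $P/N_1$ the commutators are central of order at most $2$, so $\Phi/N_1$ is central. A real irreducible character $\chi$ of $P/N_1$ therefore takes the values $\pm\chi(1)$ on $\Phi$. Hence $D \leqslant \ker\chi$ and $\chi$ is linear, contrary to the choice of $N$.
\end{proof}

We may now assume that $P/D = A(n,\theta)$. Thus $V=W=F$ and
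$$s(x)=x\theta(x), \qquad c(x,y)=x\theta(y)+\theta(x)y.$$
Let $d \geqslant 3$ be the order of $\theta$. As $d$ is odd, $s$ is bijective. So $X$ is transitive on $W \setminus \{0\}$ and the values of $c$ span $W$. It follows that $P/P'$ is elementary abelian. Writing $\gamma_i$ for the terms of the lower central series of $P$, each $L_i:=\gamma_i/\gamma_{i+1}$ is then elementary abelian, $\Phi=\gamma_2$ and $D=\gamma_3$. The group $P/\gamma_3$ has $2^n$ real classes, so its real elements are exactly those of $W$.

For $x \in F$ and $i \in \mathbb{Z}/n\mathbb{Z}$ put $x_i:=x^{2^i}$, and let $k$ be such that $\theta(x)=x_k$. Note that $k \neq -k$. Let $\Fb$ be an algebraic closure of $F$. There are bases $\{e_i\}$ of $V \otimes_{\mathbb{F}_2} \Fb$ and $\{f_i\}$ of $W \otimes_{\mathbb{F}_2} \Fb$ such that $x=\sum x_ie_i$ for $x \in V$ and $z=\sum z_if_i$ for $z \in W$. The unique extensions of $s$ and $c$ to a quadratic and a bilinear map over $\Fb$ are $X$-equivariant, and they are given by
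$$s\Big(\sum \xi_ie_i\Big)=\sum \xi_i\xi_{i+k}f_i, \qquad c(e_i,e_{i+k})=f_i, \qquad c(e_i,e_j)=0 \ \mbox{ if } j \neq i \pm k.$$

\subsection{Step 3} $X \leqslant \Gamma{\rm L}_1(F)$. In other words, each element of $X$ acts on $V$ as $x \mapsto t\alpha(x)$ with $t \in F^\times$ and $\alpha \in \Aut(F)$.

\begin{proof}
Consider the graph on $\mathbb{Z}/n\mathbb{Z}$ with edges $\{i,i+k\}$, a disjoint union of odd cycles. The zero set of $s$ in $V \otimes \Fb$ is the union of the subspaces $\langle e_i : i \in I \rangle$, where $I$ runs over the maximal independent sets of the graph. As $\Fb$ is infinite, $X$ permutes these subspaces, and hence their intersections.

If $j \neq i$, then $j$ has a neighbor (possibly $i$ itself) which is not a neighbor of $i$. So some maximal independent set contains $i$ but not $j$. The minimal nonzero intersections are therefore the lines $\langle e_i \rangle$. Hence $X$ normalizes the algebra of those endomorphisms of $V$ that are diagonal in the basis $\{e_i\}$, and this algebra is $F$.
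\end{proof}

If $L_3=0$ then $P=A(n,\theta)$ and item (1) holds, so we assume $L_3 \neq 0$. Let $X_0:=X \cap F^\times$. Note that $|X:X_0|$ divides $n$ and that $2^n-1$ divides $|X|$.

\subsection{Step 4} The group $\gamma_2/\gamma_4$ is elementary abelian and $d=3$. The nonlinear rational irreducible characters of $P$ are in $X$-equivariant bijection with $L_3^* \setminus \{0\}$, so $X$ is transitive on this set.

\begin{proof}
Let $0 \neq \lambda \in L_3^*$, let $M/\gamma_4$ be its kernel, and extend the corresponding maps $B$ and $\ell$ linearly over $\Fb$. Polarizing \eqref{basic} in $x$ gives
\begin{equation} \label{jacobi}
B(y,c(x,x'))+B(x,c(x',y))+B(x',c(x,y))=0,
\end{equation}
which is trilinear and so holds over $\Fb$. It says that, for fixed $y$, the quadratic form $x \mapsto B(y,s(x))+B(x,c(x,y))$ is additive, so it is determined by its values at the $e_i$. Since $x_i^2=x_{i+1}$, equation \eqref{basic} becomes
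$$\sum_i x_{i+1}\big(y_{i+k}B(e_i,f_i)+y_{i-k}B(e_i,f_{i-k})\big)=\sum_i \ell(f_i)(x_iy_{i+k}+x_{i+k}y_i).$$
The functions $x_iy_j$ on $F \times F$ are linearly independent. If $\ell \neq 0$, comparing the differences $j-i$ on the two sides gives $\{k,-k\}=\{k-1,-k-1\}$. Adding up the elements of each set, we find that $n$ divides $2$, which is false. So $\ell=0$ and
\begin{equation} \label{serre}
B(e_i,f_i)=B(e_i,f_{i-k})=0 \quad \mbox{for all } i.
\end{equation}
As $\lambda$ is arbitrary, $\gamma_2/\gamma_4$ is elementary abelian and $P/\gamma_4$ has exponent $4$.

Apply \eqref{jacobi} to $e_i,e_{i+k},e_j$. Together with \eqref{serre}, it shows that $B(e_j,f_i)=0$ unless $j \in \{i-k,i+2k\}$. Put $b_i:=B(e_i,f_{i+k})$. If $d>3$, the choice $j=i+2k$ gives $B(e_{i+2k},f_i)=b_i$. If $d=3$, then $i-k=i+2k$. In both cases $b_{i+1}=b_i^2$, because $B$ takes values in $\mathbb{F}_2$ on $V \times W$. So $a:=b_0$ lies in $F$ and, with $\Tr$ the trace from $F$ to $\mathbb{F}_2$,
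\begin{equation} \label{formB}
B(x,z)=\begin{cases} \Tr\big(a(x\theta(z)+\theta^2(x)z)\big) & \mbox{if } d>3, \\ \Tr\big(ax\theta(z)\big) & \mbox{if } d=3. \end{cases}
\end{equation}
The map $\lambda \mapsto a$, extended by $0 \mapsto 0$, is additive and injective.

Let $R:=\{z \in W : B(V,z)=0\}$. The real elements of $P/M$ are those of $\gamma_2/M$, and they form $2|R|+(2^n-|R|)$ classes. So exactly $|R|$ real irreducible characters of $P/M$ lie over $\lambda$. They are nonlinear and rational. By \eqref{oneorbit}, $|R|$ is odd, so $R=0$. Again by \eqref{oneorbit}, the characters obtained as $\lambda$ varies are all the nonlinear rational irreducible characters of $P$. This gives the bijection.

Suppose $d>3$. Then $n \geqslant 5$ and $n \neq 6$, so $2^n-1$ has a primitive prime divisor by Zsigmondy's theorem. This prime exceeds $n$, so $X_0$ contains an element $t$ of that order, and every nontrivial power of $t$ generates the field $F$. The element $u:=t\theta(t)\theta^2(t)$ is not $1$, since otherwise $\theta^3(t)=t$. By \eqref{formB}, the additive group of the elements $a$ that occur is closed under multiplication by $u$, so it is all of $F$. But for $a=1$ we have $B(x,1)=\Tr(x+\theta^2(x))=0$ for all $x$, contradicting $R=0$.
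\end{proof}

If $L_4=0$, then $P$ has exponent $4$ and class $3$, and item (1) holds.

\subsection{Step 5} If $L_4 \neq 0$, then $P$ has class $4$ and order $2^{11}$ or $2^{33}$, and every real irreducible character of $P$ is rational.

\begin{proof}
Write $n=3m$, let $E$ be the fixed field of $\theta$ and let $\Nm:F \to E$ be the norm. The Lie algebra $(\bigoplus L_i) \otimes \Fb$ is generated by the $e_i$, and $[e_i,e_j]=0$ unless $j = i \pm k$. In characteristic $2$ the map $(\operatorname{ad} e_i)^2$ is a derivation. By \eqref{serre} it kills the generators, so it is zero.

By \eqref{formB}, the elements $h_i:=[e_i,f_{i+k}]$ span $L_3 \otimes \Fb$, and $h_i+h_{i+k}+h_{i+2k}=0$ by the Jacobi identity. Since $[e_i,h_i]=0$, the elements $g_i:=[e_i,h_{i+k}]=[e_i,h_{i+2k}]$ span $L_4 \otimes \Fb$. Since $[e_i,g_i]=0$, the elements $[e_{i \pm k},g_i]$ span $L_5 \otimes \Fb$.

For $u \in F$ put $h(u):=\sum u_ih_i$ and $g(u):=\sum u_ig_i$. For $x \in L_1$ and $z \in L_2$ we have
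\begin{equation} \label{brackets}
[x,z]=h(x\theta(z)), \qquad [x,h(u)]=g\big(x(\theta(u)+\theta^2(u))\big).
\end{equation}
So $h$ and $g$ are additive maps from $F$ onto $L_3$ and $L_4$, and $h(E)=0$. If $u \notin E$, then $[L_1,h(u)]=L_4 \neq 0$. Hence $L_3 \cong F/E$. By \eqref{brackets}, the element $x \mapsto t\alpha(x)$ of $X$ acts on $L_2$, $L_3$ and $L_4$ by
$$z \mapsto t\theta(t)\alpha(z), \qquad h(u) \mapsto h(\Nm(t)\alpha(u)), \qquad g(u) \mapsto g(t\Nm(t)\alpha(u)).$$

By Step 4, $X$ is transitive on the $2^m+1$ one-dimensional $E$-subspaces of $F/E$, and $X_0$ fixes each of them. So $2^m+1$ divides $|X:X_0|$, which divides $3m$. This forces $m \in \{1,3\}$ and $|X:X_0|=n$. As $2^n-1 \in \{7,511\}$ is coprime to $n$, we obtain $X=\Gamma{\rm L}_1(F)$.

Let $\varphi \in X$ be the map $x \mapsto x^2$, and let $T \leqslant F^\times$ be the kernel of the norm. Then $T$ has prime order $7$ or $73$, it is irreducible on $F$, and $T\langle\varphi\rangle$ is a Frobenius group. In particular $g$ is injective. The groups $C_{L_i}(\varphi)$ for $i=1,2,3,4$ thus have orders $2,2,1,2$. An element $1 \neq t \in T$ multiplies $[e_{i \pm k},g_i]$ by $t_it_{i \pm k}=t_{i \mp k}^{-1} \neq 1$, so $C_{L_5}(T)=0$. By \cite[Theorem 15.16]{Isaacs}, $\dim L_5=n\dim C_{L_5}(\varphi)$.

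By Step 4, $\varphi$ fixes no nonlinear rational irreducible character of $P$, and it fixes exactly two linear ones. By the Glauberman correspondence, $C:=C_P(\varphi)$ satisfies $\kq(C)=2$. So $|C:\Phi(C)|=2$ and $C=\langle y \rangle$ is cyclic.

We claim that $\gamma_i^2 \leqslant \gamma_{i+2}$ for $i \geqslant 2$. For $i=2$ this is Step 4. If it holds for $i$, then $[u,v]^2 \equiv [u^2,v] \equiv 1$ modulo $\gamma_{i+3}$ for $u \in \gamma_i$ and $v \in P$, and these commutators generate the abelian group $\gamma_{i+1}/\gamma_{i+3}$. This proves the claim. Hence $y^8 \in \gamma_6$, and
$$8 \geqslant |C\gamma_6/\gamma_6|=8\,|C_{L_5}(\varphi)|.$$
Therefore $L_5=0$. So $P$ has class $4$ and order $2^{11m}$, and $|C|=8$.

It remains to count the real classes of $G$. A real element of $G$ is a real element of $P$, so it lies in $\gamma_2$. The map $t \mapsto t\Nm(t)$ is injective on $F^\times$, so $\gamma_4 \setminus \{1\}$ is one class of $G$. The same is true of $\gamma_3 \setminus \gamma_4$, since $X$ is transitive on $L_3 \setminus \{0\}$ and $[L_1,h(u)]=L_4$ for $u \notin E$. Similarly, by \eqref{brackets}, every element of $\gamma_2 \setminus \gamma_3$ is conjugate in $G$ to $y^2w$ for some $w \in \gamma_4$. Here $w$ is central in $P$ and $w^2=1$. If $y^2w$ were real, $y^2$ would be conjugate to $y^{-2}$ in $P$, hence in $C$, which is cyclic of order $8$. This is impossible.

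So $G$ has three real classes, and by Lemma \ref{oddindex} the group $X$ has three orbits on the real irreducible characters of $P$. We have already found three orbits of rational ones.
\end{proof}

This proves Theorem \ref{structure} for solvable groups. \hfill$\square$

\section{Nonsolvable groups} \label{nonsolvable}

Let $G$ be nonsolvable with $\kq(G) \leqslant 3$, and let $R$ be its solvable radical. We show that item (2) of Theorem \ref{structure} holds.

We will use the subgroups and character tables of $\PSL_2(q)$, $\SL_2(q)$ and $\Sz(q)$; see \cite[II.8]{Huppert}, \cite{GM} and \cite{Suzuki}. In each of these groups the maximal tori are cyclic, and the centralizer of a semisimple element of order greater than $2$ is a maximal torus. A character $\xi$ of order greater than $2$ of a maximal torus $T$ gives an irreducible Deligne--Lusztig character $\chi_\xi$ (taken with positive degree), different from the trivial character and from the Steinberg character ${\rm St}$. It determines the pair $(T,\xi)$ up to conjugacy, and the construction commutes with group and Galois automorphisms. In particular $\chi_\xi$ is rational if $\xi$ has order $3$ or $4$.

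\subsection{Step 1} $G/R$ is almost-simple, and its socle $S$ has odd index. Moreover $S$ is $\Sz(q)$, or $\PSL_2(q)$ with $q$ even or $q \equiv \pm 3 \pmod 8$.

\begin{proof}
We may assume $R=\{1\}$. Let $N=S_1 \times \cdots \times S_m$ be the socle, with each $S_i$ simple, and let $\psi_i \in \Irr(S_i)$ be nontrivial, rational and of odd degree. The characters $\psi_1 \times \cdots \times \psi_j \times 1 \times \cdots \times 1$, for $1 \leqslant j \leqslant m$, are pairwise nonconjugate. Theorem \ref{NTthm}(iv) gives $\kq(G) \geqslant \kq(G/N)+m$, so $m \leqslant 2$. If $m=2$, then $|G:N|$ is odd, both factors are normal, and $1 \times \psi_2$ yields a fourth rational character. Thus $N=S$ is simple.

If $S$ is sporadic or the Tits group, then $\kq(G) \geqslant 4$ by \cite{Atlas}. If $S=A_n$ with $n \geqslant 7$, the partitions $(n)$, $(n-1,1)$, $(n-2,2)$ and $(n-2,1,1)$ give four rational irreducible characters of $G$. So $S$ is of Lie type. Its Steinberg character extends to a rational character of $G$ by \cite{Feit}, whence $\kq(G) \geqslant 2\kq(G/S)$ and $|G:S|$ is odd. By Lemma \ref{oddindex}, $G$ has at most three orbits on the rational irreducible characters of $S$. We find four orbits in every case not allowed by the statement.

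\begin{itemize}
\item $S$ has BN-rank at least $2$ and is not $\PSL_3(q)$. The unipotent characters in the principal series correspond to the irreducible characters of the Weyl group, so there are at least four of them. They are rational, except for two of the $60$ in type $E_7$ and four of the $112$ in type $E_8$. They are fixed by outer automorphisms of odd order, except in type $D_4$, where the $13$ characters fall into orbits of length at most $3$. See \cite[Section 4.5]{GM}.

\item $S=\PSL_3(q)$ or $\PSU_3(q)$. The three unipotent characters, of degrees $1$, $q(q \pm 1)$ and $q^3$, are rational. If $q$ is even, Theorem \ref{NTthm}(ii) gives a fourth degree. If $q$ is odd, there is a rational irreducible character of degree $q^2 \pm q+1$ by \cite{SF}.

\item $S=\Ree(q)$ with $q \geqslant 27$. There are rational irreducible characters of degrees $1$, $q^2-q+1$, $q(q^2-q+1)$ and $q^3$ by \cite{Ward}.

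\item $S=\PSL_2(q)$ with $q \equiv \pm 1 \pmod 8$. We take $1$, ${\rm St}$ and $\chi_\xi$ with $\xi$ of order $4$. If $3 \nmid q$, we add $\chi_\xi$ with $\xi$ of order $3$. If $3 \mid q$, then $q$ is a square and the characters of degree $(q+1)/2$ are rational.
\end{itemize}
Only the groups in the statement remain.
\end{proof}

\subsection{Step 2} If $R_0 \leqslant R$ is a normal subgroup of $G$ of even order, then $G$ has a chief factor $R_0/N$ which is a $2$-group.

\begin{proof}
Let $K$ be the smallest normal subgroup of odd index in $R_0$. A chief factor $K/K_1$ of $G$ is a $2$-group, and we may assume $K_1=\{1\}$. Then $R_0=K \rtimes H$ with $|H|$ odd. The subgroup $C_K(H)=C_K(R_0)$ is normal in $G$. If it is trivial, then $N_G(H)$ complements $K$ by the Frattini argument, contradicting Lemma \ref{split}. So $R_0=K \times H$ and we take $N=H$.
\end{proof}

\subsection{Step 3} Suppose that $R=V$ is a minimal normal $2$-subgroup of $G$, and write $S=M/V$. Then $M \cong \SL_2(q)$ with $q \equiv \pm 3 \pmod 8$.

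\begin{proof}
First assume $V \leqslant Z(M)$. Then either $M \cong V \times S$ or $M$ is perfect. In the first case, for $1 \neq \lambda \in \Irr(V)$, the rational characters $1$, $\lambda$, ${\rm St}$ and $\lambda \times {\rm St}$ lie in different $G$-orbits, contrary to Lemma \ref{oddindex}. In the second case, the Schur multipliers of these groups show that either $M$ is as claimed or it maps onto $2.\Sz(8)$. The latter group has rational irreducible characters of degrees $1$, $64$, $91$ and $104$ by \cite{Atlas}, again a contradiction.

Now assume $V \not\leqslant Z(M)$, so that $V$ is a sum of nontrivial irreducible $\mathbb{F}_2S$-modules. We will reach a contradiction. We regard $A_5$ as $\PSL_2(4)$.

The dimension of $V$ is even. Indeed, for $q$ even, all nontrivial irreducible $2$-Brauer characters of $S$ have even degree, by Steinberg's tensor product theorem. For $q$ odd, they have degree $q \pm 1$, apart from two of degree $(q-1)/2$ (see \cite{Burkhardt}). These two take the values $(-1 \pm \sqrt{q^*})/2$ on the nontrivial unipotent elements, where $q^*=\pm q \equiv 5 \pmod 8$. So they are conjugate over $\mathbb{F}_2$ and occur in $V$ with the same multiplicity.

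Let $A$ be the maximal torus of $S$ of the following odd order: $q+\sqrt{2q}+1$ for $\Sz(q)$, $q+1$ for $\PSL_2(q)$ with $q$ even, and the odd one among $(q \pm 1)/2$ otherwise. Then $N_S(A)=A \rtimes \langle y \rangle$ is a Frobenius group, where the order $e$ of $y$ is $4$ for $\Sz(q)$ and $2$ otherwise. Every $2$-element of $S$ is conjugate to a power of $y$. The subgroup $N_S(A)$ is maximal in $S$, except that for $q=11$ it lies in maximal subgroups $A_5$.

Since $A$ is inverted by an element of $S$, the dimension of $[V,A]$ is even, and so is that of $C_V(A)$. Lift $A$ to a subgroup of $M$ of the same order. By the Frattini argument, $y$ has a preimage $\tilde{y}$ normalizing this subgroup, and then $v:=\tilde{y}^{\,e} \in C_V(A)$.

Suppose $C_V(A) \neq \{1\}$. The $A$-invariant characters of $V$ form a group of order at least $4$. Those with $v$ in their kernel form a nontrivial $y$-invariant subgroup, which contains some $\lambda \neq 1$ fixed by $y$. The stabilizer $S_\lambda$ is $N_S(A)$, or $A_5$ with $q=11$. Modulo $\ker\lambda$, the element $\tilde{y}$ has order $e$. In the first case $\langle y \rangle$ is a Sylow $2$-subgroup of $S_\lambda$. In the second, the Sylow $2$-subgroup is a four-group, all of whose involutions are conjugate to $y$ and so lift to involutions. Either way $\lambda$ splits, and Lemma \ref{split} gives $\kq(G) \geqslant 4$.

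Therefore $C_V(A)=\{1\}$. Then $v=1$, and every $2$-element of $S$ has a preimage of the same order. Let $\lambda \neq 1$ be fixed by a Sylow $2$-subgroup $U$ of $S$, and let $\tilde{U}$ be the preimage of $U$ in $G_\lambda/\ker\lambda$. If $S=\PSL_2(q)$, then $\tilde{U}$ is elementary abelian, so $\lambda$ splits and again $\kq(G) \geqslant 4$.

If $S=\Sz(q)$, then $\tilde{U}$ has exponent $4$, and the equation $x^2=1$ has twice as many solutions in $\tilde{U}$ as in $U$. By the Frobenius--Schur formula, $\tilde{U}$ has a real, hence rational, irreducible character over $\lambda$. Every proper subgroup of $S$ containing $U$ normalizes $U$, so $\tilde{U}$ is normal of odd index in $G_\lambda/\ker\lambda$. By Lemma \ref{oddindex}, $G$ has a rational irreducible character over $\lambda$. But $\kq(G/V) \geqslant 3$, as we see from $1$, ${\rm St}$ and a nontrivial rational character of $S$ of odd degree. This is a contradiction.
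\end{proof}

If $|R|$ is odd, item (2) follows from Step 1. Otherwise, by Steps 2 and 3, $G$ has a normal subgroup $R_1$ of index $2$ in $R$ such that $G/R_1$ has a normal subgroup $\SL_2(q)$ of odd index, with $q \equiv \pm 3 \pmod 8$.

\subsection{Step 4} $|R_1|$ is odd, so $R_1=O(G)$.

\begin{proof}
If not, by Step 2 we may assume that $R_1=V$ is a minimal normal $2$-subgroup. The characters $1$, ${\rm St}$ and $\chi_\xi$ of $\SL_2(q)$, with $\xi$ of order $4$, show that $\kq(G/V) \geqslant 3$. Let $1 \neq \lambda \in \Irr(V)$ be fixed by a Sylow $2$-subgroup $U \cong Q_8$ of $G/V$, and let $\tilde{U}$ be the preimage of $U$ in $G_\lambda/\ker\lambda$. By Lemma \ref{split}, $\lambda$ does not split. The only nonsplit extension of order $16$ with quotient $Q_8$ is $C_4 \rtimes C_4$, so this is $\tilde{U}$.

As $\Aut(C_4 \rtimes C_4)$ is a $2$-group, no element of odd order of $G_\lambda/V$ normalizes $U$ without centralizing it. The proper subgroups of $U$ are cyclic, so $G_\lambda/V$ has a normal $2$-complement by Frobenius' theorem. Hence $\tilde{U}$ is a quotient of $G_\lambda/\ker\lambda$. It has two nonlinear irreducible characters, both rational, and only one of them is a character of $U$. The other lies over $\lambda$, so $\kq(G) \geqslant 4$, a contradiction.
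\end{proof}

The proof of Theorem \ref{structure} is complete. \hfill$\square$

\section{Proof of the Main Theorem} \label{proofmain}

We first extract from Theorem \ref{structure} the two facts that we need.

\begin{lemma} \label{top}
If $\kq(G) \leqslant 3$, then $\cq(G/O(G)) \leqslant \kq(G/O(G))$, and $G$ has the following property.
\begin{itemize}
\item[$(\ast)$] Every subgroup of $G$ that has a subgroup of index $2$ is solvable of $2$-length $1$.
\end{itemize}
\end{lemma}

\begin{proof}
We may assume $O(G)=\{1\}$. In case (1) of Theorem \ref{structure}, property $(\ast)$ is clear. All real irreducible characters of $G$ are rational by Lemma \ref{oddindex}, so $G$ has exactly $\kq(G)$ real classes, and these include the rational classes.

Consider case (2). By the subgroup lists of Dickson and Suzuki, the nonsolvable subgroups of $L$ are perfect and the solvable ones have $2$-length at most $1$. Note here that the groups $\PSL_2(q)$ in question have abelian Sylow $2$-subgroups, so they contain neither $S_4$ nor $\PGL_2(q_0)$ with $q_0$ odd. As $|G:L|$ is odd, $(\ast)$ follows.

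The rational elements of $G$ lie in $L$. Those of order at most $2$ form two classes, which we match with $1$ and ${\rm St}$. The unipotent elements of order greater than $2$, if there are any, form two classes of $L$. These are interchanged by a power map (for odd $q$, because $q$ is not a square), and they are not fused in $G$. So every rational element $x$ of order greater than $2$ is semisimple.

Let $T=C_L(x)$, and let $e$ be the order of $x$. The class of $x$ is determined by $e$ and the $G$-class of $T$, and $N_G(T)$ induces every automorphism of the subgroup of order $e$ of $T$. As $N_G(T)$ acts on the cyclic group $T$ by power maps, it is also transitive on the characters $\xi$ of $T$ of order $e$. The corresponding $\chi_\xi$ thus lie in a Galois-stable $G$-orbit, which in turn determines $e$ and the class of $T$. Lemma \ref{oddindex} gives $\cq(G) \leqslant \kq(G)$.
\end{proof}

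Let $a_p(G)$ be the number of rational classes of $p$-elements of $G$, and let $a(G)$ be the number of rational classes of elements of prime power order. The identity is counted in both.

Given an odd prime $p$, fix an integer $j$ coprime to $|G|$ which is a primitive root modulo every power of $p$. Let $\sigma$ be the Galois automorphism raising the $|G|$-th roots of unity to the $j$-th power.

\begin{lemma} \label{primepower}
Let $p$ be an odd prime and $V$ a normal elementary abelian $p$-subgroup of $G$.
\begin{enumerate}
\item If $G$ is solvable, then $a_p(G)-a_p(G/V)$ is the number of rational $\chi \in B_p(G)$ with $V \not\leqslant \ker\chi$.
\item If $G$ satisfies $(\ast)$, then $a(G)-a(G/V) \leqslant \kq(G)-\kq(G/V)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a class function $f$, let $f^0$ be its product with the characteristic function of the set of $p$-elements, and put $(\Psi f)(x):=f(x^j)$. Then $a_p(G)$ is the trace of $\Psi$ on the space $\CF^0(G)$ of all the functions $f^0$.

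For a $G$-orbit $\Lambda \subseteq \Irr(V)$, let $\CF(G|\Lambda)$ be the span of the irreducible characters of $G$ over $\Lambda$. The projection onto this subspace sends $f$ to the function
$$x \mapsto \frac{1}{|V|}\sum_{\lambda \in \Lambda}\sum_{v \in V}\lambda(v)^{-1}f(xv).$$
It commutes with $f \mapsto f^0$, because the set of $p$-elements is a union of cosets of $V$. So $\CF^0(G)$ is the direct sum of the spaces $\CF^0(G|\Lambda):=\CF(G|\Lambda)^0$, and $\Psi$ maps $\CF^0(G|\Lambda)$ to $\CF^0(G|\Lambda^\sigma)$. The trace of $\Psi$ on the summand with $\Lambda=\{1\}$ is $a_p(G/V)$.

Item 1. By Theorem \ref{Bp}(i), the $\chi^0$ with $\chi \in B_p(G)$ and $V \not\leqslant \ker\chi$ form a basis of the sum of the other summands. We have $\Psi\chi^0=(\chi^\sigma)^0$, and by Theorem \ref{Bp}(ii) $\chi^\sigma=\chi$ exactly when $\chi$ is rational.

Item 2. Only the orbits with $\Lambda^\sigma=\Lambda$ contribute to the trace. Let $\Lambda \neq \{1\}$ be such an orbit, let $\lambda \in \Lambda$, and let $T$ be the stabilizer of $\langle\lambda\rangle$ in $G$. Then $T$ is transitive on $\Lambda_0:=\langle\lambda\rangle \setminus \{1\}$. So it has a cyclic quotient of order $p-1$, and it is solvable by $(\ast)$.

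By the Clifford correspondence, induction is a bijection from the irreducible characters of $T$ over $\Lambda_0$ to those of $G$ over $\Lambda$. It commutes with $\Psi$ and with $f \mapsto f^0$. Hence $\Psi$ has the same trace on $\CF^0(G|\Lambda)$ as on $\CF^0(T|\Lambda_0)$, namely $a_p(T/\ker\lambda)-a_p(T/V)$. By item (1), this is at most the number of rational irreducible characters of $T$ over $\Lambda_0$, and therefore at most the number of those of $G$ over $\Lambda$. Summing over $\Lambda$, we get
$$a_p(G)-a_p(G/V) \leqslant \kq(G)-\kq(G/V).$$
For a prime $r \neq p$, each $r$-element of $G/V$ lifts to an $r$-element of $G$, uniquely up to $V$-conjugacy. So $a_r(G)=a_r(G/V)$, and the result follows.
\end{proof}

\begin{lemma} \label{twop}
Assume that $G$ satisfies $(\ast)$. Let $p$ be an odd prime and $V$ a minimal normal subgroup of odd order. If $G$ has a rational element of order $2p$ and $G/V$ has none, then $\kq(G) \geqslant \kq(G/V)+2$.
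\end{lemma}

\begin{proof}
Write the rational element as $ut=tu$, with $u$ of order $p$ and $t$ of order $2$. Then $u \in V$, so $V$ is an elementary abelian $p$-group. Some $x \in C_G(t)$ satisfies $u^x=u^j$, so $j$ is an eigenvalue of $x$ on $C_V(t) \cong V/[V,t]$. Hence there is $1 \neq \lambda \in \Irr(V)$, fixed by $t$, with $\lambda(v^x)=\lambda(v)^j$ for all $v \in V$.

Let $T$ be the stabilizer of $\langle\lambda\rangle$, and set $J:=T/\ker\lambda$ and $Z:=V/\ker\lambda$. By $(\ast)$, $J$ is solvable of $2$-length $1$. By the Clifford correspondence, it is enough to find two rational irreducible characters of $J$ that are nontrivial on $Z$.

Let $C:=C_J(t)$ and $N:=O(J)$. The elements of $Z$ are rational in $C$. On the other hand, $C/Z$ has no rational element of order $p$, since its product with $tZ$ would be a rational element of order $2p$ of $G/V$. So $a_p(C)>a_p(C/Z)$. By Lemma \ref{primepower}(1), some rational character in $B_p(C)$ is nontrivial on $Z$. Let $\eta_0$ be an irreducible constituent of its restriction to $C_N(t) \unlhd C$. Then $\eta_0$ is nontrivial on $Z$, and $\eta_0^\sigma=\eta_0^g$ for some $g \in C$. By Theorem \ref{Bp}, its values lie in a field generated by a $p$-power root of unity. The $t$-invariant character $\eta \in \Irr(N)$ whose Glauberman correspondent is $\eta_0$ has the same three properties.

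Let $K/N$ be the normal Sylow $2$-subgroup of $J/N$, and let $I$ be the stabilizer of $\eta$ in $K$. Then $t \in I$, and $g$ normalizes $I$ because $\eta^g=\eta^\sigma$. Let $\hat{\eta}$ be the unique extension of $\eta$ to $I$ whose determinant has odd order \cite[Corollary 6.28]{Isaacs}. By uniqueness, it has the same field of values as $\eta$, and $\hat{\eta}^\sigma=\hat{\eta}^g$.

Let $g_1$ and $g_2$ be the odd part and the $2$-part of $g$. The $2$-group $C_{I/N}(g_1)$ contains $tN$, so it has a $g_2$-invariant linear character of order $2$. Under the Glauberman correspondence, this gives a nontrivial, rational, $g$-invariant $\beta \in \Irr(I/N)$.

The characters $\hat{\eta}^K$ and $(\beta\hat{\eta})^K$ are irreducible and distinct. Each of them has a Galois-stable $J$-orbit, since $\sigma$ acts on it as $g$ does. They are not conjugate in $J$. Indeed, a conjugating element could be multiplied by an element of $K$ so as to fix $\eta$, and it would then fix $\hat{\eta}$ and $\hat{\eta}^K$. Lemma \ref{oddindex} now gives two rational irreducible characters of $J$ over $\eta$.
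\end{proof}

We can now prove Theorem \ref{main}. If $\cq(G)=3$, then $\kq(G)=3$ by \cite{Rossi}. Conversely, assume that $\kq(G)=3$. Then $|G|$ is even, and by Lemma \ref{top} all quotients of $G$ satisfy $(\ast)$. Fix a chief series of $G$ passing through $O(G)$. Applying Lemma \ref{primepower}(2) to its factors below $O(G)$, and then Lemma \ref{top}, we obtain
$$\kq(G)-a(G) \geqslant \kq(G/O(G))-a(G/O(G)) \geqslant 0.$$
Thus $a(G) \leqslant 3$.

Suppose that $G$ has a rational element whose order is not a prime power. The identity and the involutions account for at least two of the classes counted by $a(G)$, so this order has only one odd prime divisor $p$. Hence $G$ has a rational element of order $2p$. The group $G/O(G)$ has none, since otherwise it would have rational elements of the four orders $1$, $2$, $p$ and $2p$, contrary to Lemma \ref{top}. So our chief series provides a quotient $H$ of $G$ and a minimal normal subgroup $V$ of $H$ to which Lemma \ref{twop} applies. As $|H/V|$ is even,
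$$\kq(G) \geqslant \kq(H) \geqslant \kq(H/V)+2 \geqslant 4,$$
a contradiction.

Therefore $2 \leqslant \cq(G)=a(G) \leqslant 3$. Theorem \ref{NTthm}(i) excludes $\cq(G)=2$, so $\cq(G)=3$. \hfill$\square$

\end{document}
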